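\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fam}{\mathcal{P}}
\newcommand{\Red}{\mathcal{L}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\fr}{\mathsf{r}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\fp}{\mathsf{p}}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\lab}{lab}
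\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\title{Categories isomorphic to their categories of endofunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the cartesian closed category $\Cat$ of small categories and
\emph{all} functors contains non-trivial models of the untyped lambda
calculus. There are two constructions.
(i)~Every functor between categories of countable families and partial
injections, over countable groupoids with finite hom-sets, is determined by a
species of generic elements. It follows that one such category is equivalent
to its category of endofunctors.
(ii)~There is a category of B\"ohm trees all of whose endofunctors are lambda
definable, and it is a reflexive object of $\Cat$ in the strict sense. Every
recursive equation in products and functor categories can be solved among its
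retracts. In particular, some non-trivial category with countably many objects
is isomorphic to its category of endofunctors.
\end{abstract}

\section{Introduction}

Analytic functors arose in two places: in the work of A.\,Joyal~\cite{Joyal},
as generating functions for species of structures, and in that of
J.-Y.\,Girard~\cite{Girard}, in a version without symmetries, as a semantics
for the lambda calculus. In the second setting they serve to avoid a paradox
of size.

A model of the untyped lambda calculus in a cartesian closed category is a
\emph{reflexive object}: an object $D$ having $D^D$ as a retract. Among sets,
Cantor's theorem leaves only the singletons. Among posets and monotone maps
the same conclusion follows from the theorem of R.\,P.\,Dilworth and
A.\,M.\,Gleason~\cite{DG}. The diagonal argument was put in general form by
F.\,W.\,Lawvere~\cite{Lawvere}: every endomorphism of a reflexive object has a
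fixed point. D.\,Scott~\cite{Scott72} obtained non-trivial models by admitting
only the continuous maps.

The models whose domains are categories follow the same pattern.
J.\,Ad\'amek~\cite{Adamek} admits the functors that preserve filtered
colimits. M.\,Fiore, N.\,Gambino, M.\,Hyland and G.\,Winskel~\cite{FGHW} admit
those induced by generalised species; see~\cite{KMO,COP} for the resulting
models. Over groupoids, M.\,Fiore~\cite{Fiore} characterised the latter
functors by the preservation of filtered colimits and wide quasi-pullbacks,
recovered their coefficients as generic elements, and noted that they yield
two-dimensional models of the untyped calculus.

We ask whether any restriction on the functors is needed. Writing
$[\mathbb A,\mathbb B]$ for the category of all functors and all natural
transformations, the question is whether
\begin{equation}\label{main}
\mathbb D\ \cong\ [\mathbb D,\mathbb D]
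\end{equation}
has a solution other than the terminal category. We prove that it does. We
know of no earlier example, even with equivalence in place of isomorphism.

We first show that, on partial injections between countable sums of
representables, the expansion of a functor by its generic elements holds with
no preservation hypothesis (Proposition~\ref{newton}). This gives an explicit
solution of~\eqref{main} up to equivalence (Theorem~\ref{weak}). That solution
has many automorphisms, whereas a reflexive object of $\Cat$ can have no
non-identity isomorphisms (Proposition~\ref{gaunt}), so the strict equation
calls for a different construction. We build a category whose objects are
lambda terms in one free variable, up to equality of B\"ohm trees, and
characterise its endofunctors as the applications of a fixed term
(Theorem~\ref{strict}). From this we solve all recursive equations in products
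and functor categories over it (Corollary~\ref{equations}), and
then~\eqref{main} (Corollary~\ref{iso}).

Several of the tools are classical. The expansion of functors on injections by
finite supports goes back to the combinatorial operators of
J.\,Myhill~\cite{Myhill}; see M.\,Fiore and M.\,Menni~\cite{FM} and
R.\,Par\'e~\cite{Pare}. Almost disjoint families were used to bound the size of
set functors by V.\,Koubek~\cite{Koubek}. Our calculus of residuals is an
instance of the method of J.-J.\,L\'evy~\cite{Levy}, as axiomatised by
E.\,Stark~\cite{Stark}, and it rests on a labelled form of G.\,Berry's
stability of B\"ohm trees (see~\cite[\S14.4]{Bar}). Two categories of
reductions are composed by a distributive law, as in the work of
R.\,Rosebrugh and R.\,J.\,Wood~\cite{RW}. Unwanted functors are excluded by a
diagonalisation in the manner of K.\,Kuratowski~\cite{Kur} and of S.\,Shelah's
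black boxes~\cite{Shelah}.

We work in ZFC and write $\cont$ for $2^{\aleph_0}$. Composition is written
$f;g$ in diagrammatic order, so that a section of $g$ is an $f$ for which $f;g$
is an identity.

\section{Functors on partial injections}\label{sec:weak}

Call a groupoid \emph{admissible} if it has finite hom-sets and countably many
isomorphism classes.

\begin{definition}
For an admissible groupoid $\G$, the category $\Fam\G$ has as objects the
families $X=(X_i)_{i\in|X|}$ of objects of $\G$ with $|X|$ countable. A
morphism $f:X\to Y$ is a partial injection $f:|X|\rightharpoonup|Y|$ together
with an arrow $X_i\to Y_{f(i)}$ for each $i\in\dom f$.
\end{definition}

This category is essentially small. Equivalently, it consists of the countable
sums of representable presheaves on $\G$ and the isomorphisms between their
subpresheaves. The finite families and their isomorphisms form an admissible
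groupoid $!\G$, equivalent to the free symmetric strict monoidal completion
of~$\G$.

\begin{notation}
We write $f^\dagger$ for the converse of $f$. For $A\subseteq|X|$, we write
$X|A$ for the subfamily on $A$ and $\varepsilon_A:X\to X$ for the partial
identity on $A$. These are all the idempotents of $X$.
\end{notation}

Let $F:\Fam\G\to\Fam\HH$ be any functor. An \emph{element} of $F$ at $X$ is an
index $u\in|FX|$. A set $A\subseteq|X|$ \emph{supports} $u$ if $F\varepsilon_A$
is defined at $u$, and $u$ is \emph{generic} if no proper subset of $|X|$
supports it.

\begin{lemma}\label{support}
Every element $u$ has a least support $\supp u$, which is finite. For
$f:X\to Y$, the map $Ff$ is defined at $u$ iff $\supp u\subseteq\dom f$, and
then $\supp(Ff(u))=f(\supp u)$.
\end{lemma}
\begin{proof}
Each $F\varepsilon_A$ is idempotent, hence a partial identity. So $A\cap B$
supports $u$ iff both $A$ and $B$ do. From $f=\varepsilon_{\dom f};f$ and
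$\varepsilon_{\dom f}=f;f^\dagger$ we see that $Ff$ is defined at $u$ iff
$\dom f$ supports $u$.

To find a finite support, assume $|X|\subseteq\mathbb N$. Let $Z$ be indexed by
the pairs $(i,w)$ with $i\in|X|$ and $w\in\{0,1\}^i$, and put $Z_{(i,w)}=X_i$.
Each $\alpha\in\{0,1\}^{\mathbb N}$ gives a total morphism $m_\alpha:X\to Z$,
$i\mapsto(i,\alpha|i)$, with identity components. As $|FZ|$ is countable, there
are $\alpha\neq\beta$ with $Fm_\alpha(u)=Fm_\beta(u)$. Then
$F(m_\alpha;m_\beta^\dagger)$ is defined at $u$, and
$m_\alpha;m_\beta^\dagger$ has finite domain. Thus $u$ has a finite support,
and hence a least one.

Finally, $B$ supports $Ff(u)$ iff $F(f;\varepsilon_B)$ is defined at $u$, that
is, iff $f(\supp u)\subseteq B$.
\end{proof}

For $A\in{!\G}$, let $F^\circ A$ be the subfamily of $FA$ on the generic
elements. By the lemma, this defines a functor $F^\circ:{!\G}\to\Fam\HH$.

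\begin{proposition}\label{newton}
The assignment $F\mapsto F^\circ$ extends to an equivalence
$[\Fam\G,\Fam\HH]\simeq[{!\G},\Fam\HH]$. A quasi-inverse sends $P$ to
\[
\widetilde P\,X\ =\ \sum_{A\subseteq|X|\text{ finite}}P(X|A),
\]
where the sum is the disjoint union of families.
\end{proposition}
\begin{proof}
The components of a natural transformation commute with the action of the
$\varepsilon_A$, so they preserve least supports wherever they are defined.
Hence $(-)^\circ$ is a functor. Let $\widetilde Pf$ act on the summand $A$ by
$P(f|A)$ when $A\subseteq\dom f$, and be undefined there otherwise. Natural
transformations act summandwise. The elements of the summand $A$ have least
support $A$, so $(\widetilde P)^\circ\cong P$ naturally.

Conversely, by Lemma~\ref{support}, the inclusion $X|A\to X$ and its converse
induce mutually inverse maps between $F^\circ(X|A)$ and the subfamily of $FX$
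of elements with least support $A$. These assemble to an isomorphism
$\widetilde{F^\circ}X\cong FX$, natural in $F$ and, by the same lemma, in $X$.
\end{proof}

A functor $P:{!\G}\to\Fam\HH$ makes the groupoid $!\G$ act on the sets $|PA|$.
Call $P$ \emph{transitive} if this action has exactly one orbit, and let
$\G\Rightarrow\HH$ be the groupoid of transitive functors and natural
isomorphisms.

\begin{theorem}\label{weak}
For admissible $\G$ and $\HH$, the groupoid $\G\Rightarrow\HH$ is admissible and
$[\Fam\G,\Fam\HH]\simeq\Fam(\G\Rightarrow\HH)$. If $\mathbb U$ is the sum of
countably infinitely many copies of each finite group, then
\[
\Fam\mathbb U\ \simeq\ [\Fam\mathbb U,\Fam\mathbb U].
\]
\end{theorem}
\begin{proof}
Every functor ${!\G}\to\Fam\HH$ is the sum of its countably many orbits. The
domain and the image of a natural transformation are invariant under the
action. Such a transformation is therefore the same as a partial injection
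between the sets of orbits together with isomorphisms between corresponding
orbits. With Proposition~\ref{newton}, this gives the first equivalence.

A transitive $P$ has finite values, because $!\G$ has finite hom-sets. It is
determined up to isomorphism by an object $A$ with $PA$ non-empty, the finite
family $PA$, and a homomorphism $\mathrm{Aut}(A)\to\mathrm{Aut}(PA)$. Moreover
$\mathrm{Aut}(P)$ embeds in $\mathrm{Aut}(PA)$. So $\G\Rightarrow\HH$ is
admissible.

The transitive functors concentrated at the empty family form a copy of $\HH$.
Hence every finite group is the automorphism group of countably infinitely many
components of $\mathbb U\Rightarrow\mathbb U$, and this groupoid is equivalent
to $\mathbb U$.
\end{proof}

No choice of a category equivalent to $\Fam\mathbb U$ turns this equivalence
into an isomorphism.

\begin{proposition}\label{gaunt}
In a reflexive object $\mathbb A$ of $\Cat$, every isomorphism is an identity.
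\end{proposition}
\begin{proof}
The category $\mathbb A$ has at least as many objects as endofunctors. If it
has finitely many objects, its identity functor is therefore constant and it is
terminal. Suppose it has infinitely many. By Lawvere's theorem every
endofunctor fixes an object, so $\mathbb A$ is connected. Let $j:a\to b$ be a
non-identity isomorphism. For a set $A$ of objects put $\theta_c=j$ if
$c\in A$, and $\theta_c=1_a$ otherwise. The functor sending $f:c\to d$ to
$\theta_c^{-1};\theta_d$ determines $A$ up to complement, by connectedness.
This contradicts Cantor's theorem.
\end{proof}

\section{Steps on B\"ohm trees}\label{sec:steps}

The rest of the paper treats the strict problem and does not depend on
Section~\ref{sec:weak}. From now on a \emph{term} is an untyped lambda term,
and terms with the same B\"ohm tree are identified. We write $\I=\lambda w.w$,
$\one=\lambda vw.vw$, and $\Y$ for Curry's fixed point combinator. We use three
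facts from~\cite{Bar}.
\begin{enumerate}[(B1)]
\item Equality of B\"ohm trees is a congruence containing $\beta$-conversion.
It identifies the unsolvable terms with a single closed term $\bot$, and
$\bot N=\lambda w.\bot=\bot$ \cite[\S16.4]{Bar}.
\item A B\"ohm-like tree is the B\"ohm tree of a term iff it is recursively
enumerable and has finitely many free variables \cite[Theorem~10.1.23]{Bar}.
\item By the continuity theorem, the tree of $N\Y$ is the union of the
increasing sequence of the trees of $N(\lambda v.v^n\bot)$ \cite[\S14.3]{Bar}.
\end{enumerate}
A \emph{node} of a term is a position of its tree that carries a head variable,
rather than $\bot$. A free variable \emph{occurs} in a term if it is the head
of a node. By (B1), renaming free variables just relabels the tree.
Substituting for a free variable $z$ changes nothing outside the subtrees with
head $z$, and substituting $\bot$ for $z$ replaces those subtrees by $\bot$.

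Fix variables $x$, $y$, $z$. An \emph{object} is a term with no free variable
other than $x$; there are countably many. A \emph{parametric object} may also
contain $y$. Everything in this section and the next holds equally for
parametric objects, in which case we speak of parametric steps, paths and
tables.

\begin{definition}
An \emph{alphabet} is a set $\Gamma$ of new variables, called \emph{letters},
each equipped with an object $c_\gamma$, its \emph{target}. A
\emph{$\Gamma$-step} is a pair of terms
\[
a=(\src a,\lab a)=\big(M[x/\Gamma,\,\I/z],\ M[\bot/z]\big),
\]
where $M$ may contain $z$ and letters of $\Gamma$ besides the variables allowed
in objects, and $x/\Gamma$ replaces every letter by $x$. We say that $M$
\emph{presents} $a$. The \emph{source} of $a$ is $\src a$, and its
\emph{target} is $\tgt a=(\lab a)[c_\gamma/\gamma]_{\gamma\in\Gamma}$. A letter
occurs in $a$ if it occurs in $\lab a$.
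\end{definition}

Thus $\lab a$ arises from $\src a$ by cutting off some subtrees and labelling
some occurrences of $x$ with letters. The step rewrites each occurrence
labelled $\gamma$ to $c_\gamma$.

\begin{notation}
Each object $t$ has an identity step $1_t=(t,t)$ and a step
$0_t=(t,\bot):t\to\bot$. A letter $\gamma$ also denotes the step
$(x,\gamma):x\to c_\gamma$. Steps are applied to one another componentwise, and
application commutes with $\src$ and $\tgt$. In an application, an object
stands for its identity step.
\end{notation}

A tuple of steps is \emph{elementary} if either every entry is a letter or
$1_x$, or every entry is $1_\I$ or $0_\I$.

\begin{lemma}\label{decomp}
Let $a_1,\dots,a_k$ be steps with a common source, each over its own alphabet.
There are an object $M$ not containing $x$ and elementary tuples
$(e_{1l},\dots,e_{kl})$, $1\le l\le n$, such that $a_i=Me_{i1}\cdots e_{in}$ for
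every $i$.
\end{lemma}
\begin{proof}
Let $t$ be the source and let $M_i$ present $a_i$. Given a node $\nu$ of $t$,
compute the tree of $M_i$ along the branch leading to $\nu$. Until a node with
head $z$ is met, this tree agrees with that of $t$ up to letters. The
computation therefore either meets such a node or reaches $\nu$. So we can
decide whether $\nu$ is a node of $\lab a_i$ and, if it is, find its head there.

Modify the tree of $t$ as follows. Above each node $\nu$ insert a unary node
with a new head $z_J$, where $J$ is the set of $i$ such that $\nu$ is not a node
of $\lab a_i$. If $\nu$ has head $x$, replace that head by a new variable
$\langle\gamma_1,\dots,\gamma_k\rangle$, where $\gamma_i$ is the head of $\nu$
in $\lab a_i$ for $i\notin J$, and $\gamma_i=x$ for $i\in J$. By (B2) the result
is the tree of a term, which we may take to have no other free variables than
those of the tree. Let $M$ be its abstraction over the new variables.

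To $\langle\gamma_1,\dots,\gamma_k\rangle$ associate the tuple of steps
$(x,\gamma_i)$. To $z_J$ associate the tuple with entry $0_\I$ for $i\in J$ and
$1_\I$ otherwise. Substituting the sources of these steps gives back $t$, and
substituting the labels of the $i$-th entries gives $\lab a_i$.
\end{proof}

\begin{definition}
A \emph{table} for alphabets $\Gamma,\Delta$ gives, for each $\gamma\in\Gamma$
and $\delta\in\Delta$, a $\Delta$-step $\delta/\gamma$ with source $c_\gamma$
and a $\Gamma$-step $\gamma/\delta$ with source $c_\delta$, having a common
target. The pair $(\gamma,\delta)$ is \emph{orthogonal} if these steps are
$0_{c_\gamma}$ and $0_{c_\delta}$. The \emph{diagonal table} for
$\Gamma,\Gamma$ has $\gamma/\gamma=1_{c_\gamma}$, and distinct letters
orthogonal.
\end{definition}

A table extends to all elementary pairs by $e/1=e$, $1/e=1_{\tgt e}$ and
$0_\I/0_\I=1_\bot$.

\begin{proposition}\label{cross}
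This operation extends uniquely to all pairs of a $\Gamma$-step $a$ and a
$\Delta$-step $b$ with a common source in such a way that $1_t/1_t=1_t$ and
\begin{equation}\label{hom}
(bb')/(aa')=(b/a)(b'/a'),\qquad (aa')/(bb')=(a/b)(a'/b')
\end{equation}
for any two such pairs $(a,b)$ and $(a',b')$. The \emph{residuals} $b/a$ and
$a/b$ have sources $\tgt a$ and $\tgt b$, and a common target. Moreover
$b/1=b$, $1/b=1$, $b/0=1_\bot$, $0/b=0$, and likewise for $a$.
\end{proposition}
\begin{proof}
Write $a=Me_1\cdots e_n$ and $b=Mf_1\cdots f_n$ as in Lemma~\ref{decomp}. We
must put
\[
b/a=M(f_1/e_1)\cdots(f_n/e_n),\qquad a/b=M(e_1/f_1)\cdots(e_n/f_n).
\]
These steps have the stated sources and a common target. We check that they do
not depend on the decomposition.

Let $N=Mj_1\cdots j_n$, where $j_l$ is a new variable
$\langle\gamma,\delta\rangle$ if $e_l=(x,\gamma)$ and $f_l=(x,\delta)$, is $\I$
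if $e_l=f_l=1_\I$, and is a new variable $z_l$ otherwise. Here $\gamma$ and
$\delta$ may be $x$. Let $W$ result from $N$ by substituting $\bot$ for all the
$z_l$. The terms $\lab a$, $\lab b$ and $W$ are substitution instances of $N$.
Outside the subtrees headed by some $z_l$, their trees are relabellings of that
of $N$. A topmost node with head $z_l$ becomes $\bot$ in $W$ and in at least one
of $\lab a$ and $\lab b$. Hence the tree of $W$ consists of the nodes common to
$\lab a$ and $\lab b$, each occurrence of $x$ in the source being replaced by
its pair of labels. So $W$ depends only on $a$ and $b$. The same is true of
$\src(b/a)=\tgt a$ and of
\begin{equation}\label{formula}
\lab(b/a)=W\big[\lab(\delta/\gamma)\,/\,\langle\gamma,\delta\rangle\big],
\end{equation}
and symmetrically for $a/b$.

The application of two decompositions is again a decomposition, with head
$\lambda\vec v\,\vec w.\,M\vec v\,(M'\vec w)$; this proves~\eqref{hom}. Taking
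$M=\I$ recovers the values on elementary pairs. The laws for $1$ follow by
decomposing $b$ alone. Those for $0$ follow from~\eqref{hom}, since
$0_t=0_\I1_t$ and $b=1_\I b$.
\end{proof}

By~\eqref{formula}, a letter occurring in $b/a$ occurs in $b$ or in an entry of
the table.

\section{Categories of cospans}

A \emph{path} is a finite, possibly empty, sequence of composable steps. It is
\emph{trivial} if all its steps are identities. Residuals extend to paths with
a common source by tiling a rectangle with the squares of
Proposition~\ref{cross}, so that
\begin{equation}\label{tile}
\beta/(\alpha;\alpha')=(\beta/\alpha)/\alpha',\qquad
(\beta;\beta')/\alpha=(\beta/\alpha);\big(\beta'/(\alpha/\beta)\big),
\end{equation}
and symmetrically. Paths of equal length are applied stepwise, and
\eqref{hom} continues to hold.

\begin{definition}
Let $\sim$ be the least congruence on $\Gamma$-paths that identifies identity
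steps with empty paths and satisfies $a;(b/a)\sim b;(a/b)$, with residuals
taken in the diagonal table. The quotient category is $\Red\Gamma$.
\end{definition}

Taking $b=0$ gives $a;0\sim0$. Note also that $a/a$ is an identity in the
diagonal table, by Lemma~\ref{decomp}. Hence $\alpha/\alpha$ is trivial for
every path $\alpha$.

\begin{lemma}\label{levy}
\begin{enumerate}[(i)]
\item Application induces a functor $\Red\Gamma\times\Red\Gamma\to\Red\Gamma$,
computed stepwise on paths of equal length.
\item For any table for $\Gamma,\Delta$, if $\alpha\sim\alpha'$ are
$\Gamma$-paths and $\beta$ is a $\Delta$-path with the same source, then
$\beta/\alpha=\beta/\alpha'$ and $\alpha/\beta\sim\alpha'/\beta$. The same holds
with $\Gamma$ and $\Delta$ exchanged.
\item Paths with a common source satisfy $\alpha\sim\alpha'$ iff the diagonal
residuals $\alpha/\alpha'$ and $\alpha'/\alpha$ are trivial.
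\item Only trivial paths represent identities, and
$\alpha;\beta\sim\alpha;\beta'$ implies $\beta\sim\beta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By~\eqref{hom}, applying a fixed object on either side preserves the
generating relations. For $a:t\to t'$ and $b:u\to u'$, the residual $(ab)/(au)$
is $t'b$, and $(au)/(ab)$ is an identity. Thus $au;t'b\sim ab$, and similarly
$tb;au'\sim ab$. This is the interchange law on generators.

(ii) Suppose first that $\beta$ is a single step $d$ and that
$\alpha\sim\alpha'$ is a generating relation. The case of an identity step is
clear, so let $\alpha=a;(b/a)$ and $\alpha'=b;(a/b)$. By Lemma~\ref{decomp},
\eqref{hom} and~(i), we may assume that $(a,b,d)$ is elementary. If $a=b$, or
if one of $a,b$ is an identity, then $\alpha$ and $\alpha'$ differ at most in
the position of an identity step, and the claim follows. Otherwise $a$ and $b$
are distinct letters, so $\alpha=a;0$ and $\alpha'=b;0$. Then
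\[
d/\alpha=1_\bot=d/\alpha',\qquad
\alpha/d=(a/d);0\ \sim\ 0\ \sim\ (b/d);0=\alpha'/d .
\]
By~\eqref{tile}, the parallel pairs $(\alpha,\alpha')$ satisfying the conclusion
for all single steps $d$ form a congruence, which therefore contains $\sim$.
The general case follows from~\eqref{tile} by induction on the length
of~$\beta$.

(iii) If $\alpha\sim\alpha'$ then $\alpha/\alpha'=\alpha/\alpha$ by~(ii), and
this is trivial; so is $\alpha'/\alpha$. For the converse, tiling gives
$\alpha;(\alpha'/\alpha)\sim\alpha';(\alpha/\alpha')$.

(iv) The first claim is~(iii) with $\alpha'$ empty. For the second, take
residuals after $\alpha$ and use~(ii) and $(\alpha;\beta)/\alpha\sim\beta$.
\end{proof}

\begin{definition}\label{defC}
Given a table for alphabets $S,R$, define a category $\C$ on the set of objects
as follows. A morphism $t\to u$ is a pair $(\rho,\sigma)$, with $\rho:t\to m$ in
$\Red R$ and $\sigma:u\to m$ in $\Red S$ for some $m$. Composition is
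\[
(\rho,\sigma);(\rho',\sigma')=
\big(\rho;(\rho'/\sigma),\ \sigma';(\sigma/\rho')\big).
\]
\end{definition}

Composition is well defined by Lemma~\ref{levy}(ii) and associative
by~\eqref{tile}. We write $\rho$ for $(\rho,1)$ and $\sigma^*:m\to u$ for
$(1,\sigma)$. Every morphism is then uniquely of the form $\rho;\sigma^*$, and
\begin{equation}\label{swap}
\sigma^*;\rho=(\rho/\sigma);(\sigma/\rho)^* .
\end{equation}

After padding paths with identity steps, Lemma~\ref{levy}(i) and~\eqref{hom}
show that $(\rho,\sigma)(\rho',\sigma')=(\rho\rho',\sigma\sigma')$ defines an
\emph{application functor} $\C\times\C\to\C$. Two applicative expressions in
objects and variables that are equal as terms define the same functor
$\C^n\to\C$, since they agree on steps. In particular, each object $T$ gives an
endofunctor $T(-)$, and $\one T$ gives the same one.

\begin{lemma}\label{split}
In $\C$, split monomorphisms are of the form $\sigma^*$, split epimorphisms are
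of the form $\rho$, and isomorphisms are identities.
\end{lemma}
\begin{proof}
If $(\rho,\sigma);(\rho',\sigma')$ is an identity, then $\rho$ and $\sigma'$ are
identities by Lemma~\ref{levy}(iv).
\end{proof}

We shall carry out infinitely many computations in $\C$ at once by specialising
a single parametric one. Let a parametric table for $S_0,R_0$ be given. A
\emph{specialisation} $\pi$ consists of an object $c$ and maps $S_0\to S$ and
$R_0\to R$ with $c_{\pi\gamma}=c_\gamma[c/y]$. It acts on objects, steps and
paths by substituting $c$ for $y$ and $\pi\gamma$ for $\gamma$, and this action
commutes with sources, targets and application. We say that $\pi$
\emph{respects} a pair of letters $(s,r)$ if $\pi(r/s)=\pi r/\pi s$ and
$\pi(s/r)=\pi s/\pi r$.

\begin{lemma}\label{special}
For parametric paths $\sigma$ over $S_0$ and $\rho$ over $R_0$ with a common
source, there is a finite set of pairs of letters such that every
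specialisation respecting them satisfies $\pi(\rho/\sigma)=\pi\rho/\pi\sigma$
and $\pi(\sigma/\rho)=\pi\sigma/\pi\rho$.
\end{lemma}
\begin{proof}
Choose a decomposition as in Lemma~\ref{decomp} for each of the finitely many
squares of the tiling, and take the pairs of letters among the elementary pairs
used. The remaining elementary pairs are respected by every specialisation. Now
apply~\eqref{hom} to each square.
\end{proof}

\section{A rigid table}

We now choose the table. Let $S$ and $R$ be disjoint alphabets, each having
$\cont$ letters of every target. Then there are $\cont$ steps over each.
Identify the set $S$ with the real line. Fix a countable subset of $S$
containing infinitely many letters of every target, and call its members
\emph{keys}.

\begin{definition}
A \emph{block} is a non-empty finite tuple of distinct letters of $S$, none of
them a key, the first of which has target $x$. Blocks are \emph{disjoint} if
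they have no letter in common. A \emph{test} consists of a sequence
$(p^n)_{n\in\mathbb N}$ of pairwise disjoint blocks of the same length and a
sequence $(a_j)_{j\in\mathbb N}$ of $R$-steps. Its \emph{trace} is the set of
all letters in its blocks.
\end{definition}

\begin{lemma}\label{tests}
There is a set $\mathcal T$ of at most $\cont$ tests with the following
properties.
\begin{enumerate}[(i)]
\item The traces of distinct tests in $\mathcal T$ have finite intersection.
\item For every uncountable set $E$ of pairwise disjoint blocks of the same
length and every sequence $(a_j)$ of $R$-steps, some test in $\mathcal T$ has
all its blocks in $E$ and has $(a_j)$ as its sequence of steps.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the pairs $(D,(a_j))$ in which $(a_j)$ is a sequence of $R$-steps and
$D$ is a non-empty countable set of pairwise disjoint blocks of some length $m$,
without isolated points as a subset of $\mathbb R^m$. There are at most $\cont$
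such pairs. Every $E$ as in~(ii) contains such a $D$: take a countable dense
subset of the set of condensation points of $E$ lying in $E$.

The closure of $D$ contains $\cont$ points no two of which have an entry in
common. Indeed, an open set meeting $D$ contains two blocks of $D$. As these
are disjoint, they have arbitrarily small closed neighbourhoods inside that
open set such that no point of one shares an entry with a point of the other.
Iterating this along the binary tree gives the required points.

List the pairs in order type at most $\cont$. At each stage choose a point in
the closure of $D$ that shares no entry with the points chosen earlier. This is
possible because fewer than $\cont$ reals have been used. Choose distinct blocks
$p^n\in D$ converging to that point, and put the test $((p^n),(a_j))$ in
$\mathcal T$. This ensures~(ii). The trace of the test is bounded, and its
accumulation points are entries of the chosen point. So two traces have no
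common accumulation point, which gives~(i).
\end{proof}

A \emph{row} with target $c$ is a partial function on $S$ whose value at $s$ is
a pair $(a,e)$ of an $R$-step with source $c_s$ and an $S$-step with source
$c$, having a common target. Assigning to each $r\in R$ a row with target $c_r$
defines a table. If the row of $r$ has value $(a,e)$ at $s$, put $r/s=a$ and
$s/r=e$, so that $s^*;r=a;e^*$. If it is undefined at $s$, make $(s,r)$
orthogonal.

Set aside one letter of $R$ with target $x$ for each test in $\mathcal T$,
leaving $\cont$ letters of every target. There are $\cont$ rows with finite
domain and any given target. Assign these rows bijectively to the remaining
letters, respecting targets. For $s\in S$, let $\bar s$ be the letter with
target $c_s$ and row $\{s\mapsto(1,1)\}$. Thus $s^*;\bar s$ is an identity, and
every object is a retract of $x$.

It remains to give a row to the letter $q$ of a test $((p^n),(a_j))$. Choose
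pairwise distinct keys $k_j$, $k'_j$, $s_n$ for $j,n\in\mathbb N$, such that
$k_j$ and $s_{2j}$ have target $\src a_j$, while $k'_j$ and $s_{2j+1}$ have
target $\tgt a_j$. Put $r_{2j}=\bar k_j$. Let $r_{2j+1}$ be the letter with
target $\tgt a_j$ and row
\[
\{\,k_j\mapsto(a_j,1),\ \ k'_j\mapsto(1,1)\,\}.
\]
The row of $q$ is $\{\,p^n_1\mapsto(r_n,s_n)\mid n\in\mathbb N\,\}$.

From now on, $\C$ is the category of Definition~\ref{defC} for this table. Every
row has countable domain. For each test, the $r_n$ are split epimorphisms and
\begin{equation}\label{testeq}
(p^n_1)^*;q=r_n;s_n^*,\qquad k_j^*;r_{2j}=1,\qquad k_j^*;r_{2j+1}=a_j .
\end{equation}

\begin{lemma}\label{section}
For an $S$-step $e$, let $\bar e$ be the $R$-step obtained by replacing each
letter $s$ by $\bar s$. Then $e^*$ is the unique section of $\bar e$ in $\C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{split}, a section has the form $\sigma^*$. On the pairs
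$(s,\bar s')$ our table is a copy of the diagonal table of $S$. Hence
$\bar e/\sigma=\overline{e/\sigma}$ and $\sigma/\bar e=\sigma/e$.
By~\eqref{swap} and Lemma~\ref{levy}(iii) and~(iv), $\sigma^*;\bar e$ is an
identity iff $\sigma\sim e$.
\end{proof}

\section{Characterisation of endofunctors}

We determine in turn the endofunctors of $\C$ and the natural transformations
between them. Both arguments adjoin letters $\fr$ to $R$ and $\fs$ to $S$, each
with the parametric target $y$. If $M$ presents a parametric step $d$ over
$R\cup\{\fr\}$, then $\lambda\fr\,y.M$ presents an ordinary $R$-step $b$, and
\begin{equation}\label{abs}
d=b\,\fr\,y,\qquad \src d=(\src b)\,x\,y,\qquad \tgt d=(\tgt b)\,y\,y .
\end{equation}
The same holds over $S\cup\{\fs\}$.

\begin{proposition}\label{local}
For every endofunctor $F$ of $\C$ and every non-empty countable set $A$ of
$R$-steps, there is an object $T$ such that $F(a)=Ta$ for all $a\in A$.
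\end{proposition}
\begin{proof}
Put $t=F(x)$. For each $p\in S$ with target $x$, the morphism $p^*$ is split
monic. So $F(p^*)=\sigma_p^*$ for some $S$-path $\sigma_p:t\to t$. Let $V_p$ be
the finite set consisting of $p$ and the letters occurring in $\sigma_p$. By the
$\Delta$-system lemma, there are uncountably many $p$ for which the pairwise
intersections of the $V_p$ all equal one finite set $Z$. After discarding
countably many of them, each $V_p\setminus Z$ contains $p$ and no key. Enumerate
it as a block beginning with $p$.

There are only countably many possibilities for the length $m$ of this block,
the targets of its entries, and the path $\sigma$ obtained from $\sigma_p$ by
renaming the entries to new letters $\fp_1,\dots,\fp_m$ with the same targets.
We may therefore assume these data to be independent of $p$. By
Lemma~\ref{tests}(ii) there is a test in $\mathcal T$ whose blocks $p^n$ are
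among the remaining ones, and whose sequence $(a_j)$ lists every member of $A$
infinitely often. Let $q$, $k_j$, $k_j'$, $s_n$, $r_n$ be its letters, and write
$\sigma_n$ for $\sigma_{p^n_1}$.

Write $F(q)=\rho;\tau^*$ and apply $F$ to the first equation
of~\eqref{testeq}:
\[
\sigma_n^*;\rho;\tau^*=F(r_n);F(s_n^*).
\]
Here $F(r_n)$ is split epic and $F(s_n^*)$ is split monic. Comparing the
components in $\Red R$, by Lemma~\ref{split} and~\eqref{swap}, we obtain
\begin{equation}\label{resid}
F(r_n)=\rho/\sigma_n .
\end{equation}

We compute the right-hand side uniformly in $n$. Extend the table to the
alphabets $S\cup\{\fp_1,\dots,\fp_m,\fs\}$ and $R\cup\{\fr\}$ by setting
$q/\fp_1=\fr$ and $\fp_1/q=\fs$, and making all other new pairs orthogonal. Let
$c_n$ be the target of $r_n$. Let $\pi_n$ be the specialisation that fixes the
old letters and sends
\[
y\mapsto c_n,\qquad \fp_i\mapsto p^n_i,\qquad \fs\mapsto s_n,\qquad
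\fr\mapsto r_n .
\]
Each pair of letters is respected by $\pi_n$ for all but finitely many $n$, as
the following cases show.
\begin{itemize}
\item Old pairs and the pair $(\fp_1,q)$ are always respected. So is
$(\fp_i,q)$ for $i>1$, because $p^n_i$ is not the first entry of any block of
the test.
\item For an old letter $r\neq q$, the domain of its row meets the trace of our
test in a finite set, by Lemma~\ref{tests}(i). This deals with $(\fp_i,r)$.
\item The domain of any row contains only finitely many keys. This deals with
$(\fs,r)$ for every old $r$.
\item The row of $r_n$ has domain within $\{k_j,k'_j\}$, where
$j=\lfloor n/2\rfloor$. This set contains neither $s_n$ nor any $p^n_i$, and it
contains a given old letter for at most two values of $n$. This deals with all
pairs involving $\fr$.
\end{itemize}
By Lemma~\ref{special} and~\eqref{resid}, $F(r_n)=\pi_n(\rho/\sigma)$ for all
large $n$.

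Write the parametric path $\rho/\sigma$ as $d_1;\dots;d_l$, with
$d_i:U_{i-1}\to U_i$ and $U_0=t$. Put $T_i=\lambda y.U_i$, and write
$d_i=b_i\,\fr\,y$ as in~\eqref{abs}. Then $\pi_nd_i=b_i\,r_n\,c_n$, while
$T_{i-1}r_n=(\src b_i)\,x\,r_n$ and $T_ir_n=(\tgt b_i)\,r_n\,r_n$. Since
application is a functor,
\[
T_{i-1}r_n\,;\,\pi_nd_i\ =\ b_i\,r_n\,r_n\ =\ b_i\,x\,x\,;\,T_ir_n .
\]
As $t$ does not contain $y$, the step $T_0r_n$ is an identity. Put $T=T_l$ and
$h=b_1xx;\dots;b_lxx$, neither of which depends on $n$. Pasting the displayed
equations gives
\begin{equation}\label{uniform}
F(r_n)=h\,;\,Tr_n\qquad\text{for all large }n .
\end{equation}

Given $a\in A$, take a large $j$ with $a_j=a$. By~\eqref{uniform} for $n=2j$ and
the second equation of~\eqref{testeq}, the morphism $F(k_j^*);h$ is a section of
$T\bar k_j=\overline{Tk_j}$. It equals $Tk_j^*$ by Lemma~\ref{section}. Now
\eqref{uniform} for $n=2j+1$ and the third equation of~\eqref{testeq} give
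\[
F(a)=F(k_j^*);F(r_{2j+1})=F(k_j^*);h;Tr_{2j+1}=T(k_j^*;r_{2j+1})=Ta .\qedhere
\]
\end{proof}

\begin{proposition}\label{functors}
Every endofunctor $F$ of $\C$ equals $T(-)$ for some object $T$.
\end{proposition}
\begin{proof}
Some $T$ satisfies $F(a)=Ta$ for all $R$-steps $a$. Otherwise we could choose a
counterexample for each of the countably many objects $T$, and the set of these
counterexamples would contradict Proposition~\ref{local}. The identity steps
show that $F$ and $T(-)$ agree on objects. For an $S$-step $e$, both $F(e^*)$
and $Te^*$ are sections of $F(\bar e)=\overline{Te}$, so they coincide by
Lemma~\ref{section}. The morphisms $a$ and $e^*$ generate $\C$.
\end{proof}

\begin{proposition}\label{full}
Every natural transformation $\varphi:T(-)\Rightarrow T'(-)$ equals $f(-)$ for
some morphism $f:\one T\to\one T'$ with $\one f=f$.
\end{proposition}
\begin{proof}
Write $\varphi_x=\rho;\sigma^*$. For every $s\in S$ with target $x$, naturality
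gives
\begin{equation}\label{nat}
\varphi_x=(Ts)^*;\rho;\sigma^*;T'\bar s .
\end{equation}
Extend the table to $S\cup\{\fs\}$ and $R\cup\{\fr\}$ by
$\fr/\fs=\fs/\fr=1_y$, making the other new pairs orthogonal. Let $\pi_s$ fix
the old letters and send $y\mapsto x$, $\fs\mapsto s$, $\fr\mapsto\bar s$. As
rows have countable domains, each pair of letters is respected by $\pi_s$ for
all but countably many $s$. Form the parametric residuals
\[
\rho_1=\rho/T\fs,\quad e_1=T\fs/\rho,\quad
\sigma_1=\sigma/T'\fr,\quad d_1=T'\fr/\sigma,\quad
d=d_1/e_1,\quad e=e_1/d_1 .
\]
The paths $\rho_1;d$ and $\sigma_1;e$ have sources $Ty$ and $T'y$ and a common
target, and $d$ and $e$ are single steps. By~\eqref{swap}, \eqref{nat} and
Lemma~\ref{special},
\begin{equation}\label{nat2}
\varphi_x=\pi_s(\rho_1;d)\,;\,\pi_s(\sigma_1;e)^*
\end{equation}
for all but countably many $s$. Fix two such letters $s\neq s'$.

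No entry of the table contains $\fr$, so $\rho_1$ does not contain it either.
Thus $\pi_s\rho_1=\pi_{s'}\rho_1$, and Lemma~\ref{levy}(iv) gives
$\pi_sd\sim\pi_{s'}d$. Write $d=b\,\fr\,y$ as in~\eqref{abs}. By
Lemma~\ref{levy}(iii), the diagonal residual
\[
(b\,\bar s\,x)/(b\,\bar s'\,x)=(\tgt b)\,0_x\,x
\]
is an identity. That is, $(\tgt b)\,\bot\,x=(\tgt b)\,x\,x$. It follows that a
new variable $w$ does not occur in the tree of $(\tgt b)\,w\,y$. Hence the
parametric $R$-step $d^\circ=b\,x\,y$ has the same source and target as $d$, and
\[
\pi_sd=b\,\bar s\,x\ \sim\ b\,x\,x\,;\,(\tgt b)\,\bar s\,x\ \sim\ d^\circ[x/y].
\]
In the same way, $\sigma_1$ does not contain $\fs$, and $e$ may be replaced by a
parametric $S$-step $e^\circ$ with the same source and target.

Abstracting $y$ from every step of $\rho_1;d^\circ$ and $\sigma_1;e^\circ$ now
gives a morphism $f:\lambda y.Ty\to\lambda y.T'y$ of $\C$ with $\one f=f$.
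By~\eqref{nat2}, $fx=\varphi_x$. The natural transformations $f(-)$ and
$\varphi$ agree at $x$, and every object is a retract of $x$, so they are equal.
\end{proof}

\begin{proposition}\label{faithful}
If parallel morphisms $f,g$ of $\C$ satisfy $fx=gx$, then $\one f=\one g$.
\end{proposition}
\begin{proof}
Let $d$ be a step such that $dx$ is an identity. The tree of $\lab(dy)$ arises
from that of $\src(dy)$ by cuts and by labelling with letters. Renaming $y$ to
$x$ undoes neither operation. So $dy$ is an identity, and therefore so is
$\one d$.

Now let $f=(\rho,\sigma)$ and $g=(\rho',\sigma')$. Since $\rho x\sim\rho'x$, the
diagonal residual $(\rho x)/(\rho'x)=(\rho/\rho')x$ is trivial. By the previous
paragraph, so is $\one(\rho/\rho')=(\one\rho)/(\one\rho')$. The same holds with
$\rho$ and $\rho'$ exchanged, so $\one\rho\sim\one\rho'$ by
Lemma~\ref{levy}(iii). Likewise $\one\sigma\sim\one\sigma'$.
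\end{proof}

Write $M\circ N=\lambda w.M(Nw)$, and call an object $e$ \emph{idempotent} if
$e\circ e=e$. Then $e(-)$ is an idempotent functor, and the objects and
morphisms that it fixes form a non-empty retract $\C_e$ of $\C$. The three
preceding propositions combine into the main result.

\begin{theorem}\label{strict}
The transpose $\C\to[\C,\C]$ of application restricts to an isomorphism of
categories
\[
\C_{\one}\ \cong\ [\C,\C].
\]
Thus $\C$ is a reflexive object of $\Cat$ with countably infinitely many
objects. Two closed lambda terms have the same interpretation in it iff they
have the same B\"ohm tree.
\end{theorem}
\begin{proof}
The restriction is surjective on objects by Proposition~\ref{functors}, full by
Proposition~\ref{full}, and faithful by Proposition~\ref{faithful}. Two objects
with the same image are therefore isomorphic, and hence equal by
Lemma~\ref{split}.

The inverse isomorphism sends $f(-)$ to $\one f$. By induction on a lambda term
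$M$ with free variables $w_1,\dots,w_n$, its interpretation is then the functor
$(\lambda w_1\dots w_n.M)(-)\cdots(-):\C^n\to\C$. In particular, a closed term
is interpreted by itself.
\end{proof}

\begin{corollary}\label{equations}
The retracts of $\C$ in $\Cat$ are closed under finite products and functor
categories. If $\Phi(\mathbb X)$ is any expression built from a variable
$\mathbb X$ and retracts of $\C$ by means of $\times$ and $[-,-]$, then some
retract $\mathbb X$ of $\C$ satisfies $\mathbb X\cong\Phi(\mathbb X)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{strict}, every idempotent endofunctor of $\C$ is $e(-)$ for an
idempotent object $e$. So the retracts of $\C$ are, up to isomorphism, the
$\C_e$. We use the operations of Scott's category of retracts~\cite{Scott80}:
\[
e\times e'=\lambda w.\langle e(\mathrm{fst}\,w),\,e'(\mathrm{snd}\,w)\rangle,
\qquad
e\Rightarrow e'=\lambda v.\,e'\circ v\circ e,
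\]
with the usual pairing and projection terms. Both preserve idempotents. The
category $\C_\bot$ is terminal, and pairing and projections give
$\C_{e\times e'}\cong\C_e\times\C_{e'}$. The category $\C_{e\Rightarrow e'}$ lies
in $\C_\one$. Under the isomorphism of Theorem~\ref{strict}, application of
$e\Rightarrow e'$ becomes composition with $e(-)$ on one side and $e'(-)$ on the
other. Hence $\C_{e\Rightarrow e'}\cong[\C_e,\C_{e'}]$.

There is thus an object $G$ such that, for every idempotent $e$, the object $Ge$
is idempotent and $\C_{Ge}\cong\Phi(\C_e)$. Since $\bot$ is idempotent, so is
each $G^n\bot$. Applying (B3) to $\lambda w.wG$ and to
$\lambda w.(wG)\circ(wG)$ shows that $e=\Y G$ is idempotent. As $Ge=e$, we may
take $\mathbb X=\C_e$.
\end{proof}

For example, the equations $\mathbb X\cong[\mathbb X,\C]$ and
$\mathbb X\cong[[\mathbb X,\C],\C]$ have solutions in $\Cat$.

\begin{corollary}\label{iso}
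There is a small category $\mathbb D$, with countably infinitely many pairwise
non-isomorphic objects, such that $\mathbb D\cong[\mathbb D,\mathbb D]$.
\end{corollary}
\begin{proof}
Take a retract $\mathbb X$ of $\C$ with
$\mathbb X\cong[\mathbb X,\C]\times\mathbb X$, and put
$\mathbb D=[\mathbb X,\C]$. Then
\[
\mathbb D\ \cong\ [\mathbb D\times\mathbb X,\C]\ \cong\
[\mathbb D,[\mathbb X,\C]]\ =\ [\mathbb D,\mathbb D].
\]
The category $\mathbb D$ is a retract of $\C$, so it has countably many objects
and no non-identity isomorphisms. Since $\mathbb X$ is non-empty, the constant
functors give infinitely many objects of $\mathbb D$.
\end{proof}

\begin{remark}
The nerve functor preserves exponentials, so the nerve of $\mathbb D$ is a
non-trivial simplicial set $N$ with $N\cong N^N$. Unlike the category
$\Fam\mathbb U$ of Theorem~\ref{weak}, the categories $\C$ and $\mathbb D$ depend
on a well-ordering of the continuum, through Lemma~\ref{tests}. We do not know
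whether there is an equally explicit strict solution, nor exactly which lambda
theories arise from reflexive objects of $\Cat$.
\end{remark}

\end{document}
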